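\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetric insertion follows from deforming one path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton's symmetric insertion theorem says that a rational multiple of a power of $\pi$ results when given blocks of 2's are placed in $\zeta(1,3,\ldots,1,3)$ in every possible order and the values are added. We give a short elementary proof, which evaluates one sum of iterated integrals along one path in two ways. The proof finds the rational number, and needs only the cyclic orders. It therefore also reproves the cyclic insertion formula conjectured by Borwein, Bradley, Broadhurst and Lison\v{e}k and established by Hirose and Sato.
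\end{abstract}

\maketitle

\section{Introduction}

Numerical experiments led Borwein, Bradley and Broadhurst, in Equation 18 of \cite{BBB}, to predict that
\begin{equation}\label{eqn:BBB}
\zeta(\{\,\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)=\frac{1}{2n+1}\,\frac{\pi^{\wt}}{(\wt+1)!}\,.
\end{equation}
Here a multiple zeta value (MZV) is a sum
\[
\zeta(k_1,\ldots,k_d)=\sum_{0<m_1<\cdots<m_d}m_1^{-k_1}\cdots m_d^{-k_d}\,,\qquad k_d\geq2\,,
\]
of depth $d$ and weight $\wt=k_1+\cdots+k_d$. The empty MZV is $1$, and $\{\cdots\}^m$ denotes $m$ repetitions of a string. Allowing the blocks of 2's to have different sizes gives
\[
Z(a_0,\ldots,a_{2n})\coloneqq\zeta(\{2\}^{a_0},1,\{2\}^{a_1},3,\ldots,1,\{2\}^{a_{2n-1}},3,\{2\}^{a_{2n}})\,,
\]
which has weight $\wt=4n+2\sum_k a_k$ and depth $\wt/2$. We always read the subscript of $a_k$ modulo $2n+1$.

Conjecture 1 of Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{BBBL} extends \eqref{eqn:BBB} to these values. It is now Theorem 11 of Hirose and Sato \cite{HS22}.

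\begin{Thm}[Cyclic Insertion]\label{thm:cyc}
All integers $a_0,\ldots,a_{2n}\geq0$ satisfy
\begin{equation}\label{eqn:cyc}
\sum_{k=0}^{2n}Z(a_k,a_{k+1},\ldots,a_{k+2n})=\frac{\pi^{\wt}}{(\wt+1)!}\,.
\end{equation}
\end{Thm}

Two coarser results came first. Bowman and Bradley \cite{BB} evaluated the sum of $Z(a_0,\ldots,a_{2n})$ over all tuples with a fixed total, and Zhao \cite{Zhao} and Muneta \cite{Muneta} shortened their argument. Charlton \cite{Ch15} then showed that permutations of a single tuple are enough for rationality.

\begin{Prop}[Symmetric Insertion]\label{prop:sym}
All integers $a_0,\ldots,a_{2n}\geq0$ satisfy
\[
\sum_{\sigma\in S_{2n+1}}Z(a_{\sigma(0)},\ldots,a_{\sigma(2n)})\in\pi^{\wt}\Q\,,
\]
where $\sigma$ runs over the permutations of $\{0,\ldots,2n\}$.
\end{Prop}

We know of three routes to this proposition. Charlton's, generalised in \cite{Ch21}, cancels terms in the motivic coaction. It then appeals to Theorem 3.3 of Brown \cite{Brown}, and so to the theory of mixed Tate motives. In \cite{HS22}, Hirose and Sato construct a multivariable block shuffle product, prove a differential formula for it, and extract \eqref{eqn:cyc} from the resulting identities by further algebra. More recently, in Theorem 1.9 and Remark 1.10 of \cite{HS26}, they obtain the block shuffle identities in which one factor is a single block, using Stokes' theorem on a triangle and an analysis of the endpoints. From those identities one can reach Proposition~\ref{prop:sym} by symmetrising, inducting on $n$, and using the value of $\zeta(\{2\}^m)$.

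In this paper we prove \eqref{eqn:cyc} directly, and Proposition~\ref{prop:sym} follows at once. Beyond the integral formula for MZVs, we use only that iterated integrals are homotopy invariant and can be split along a path. There is no induction, no product on words and no regularisation. No evaluation of a zeta value is assumed, not even Euler's.

The closest earlier work is \cite{HS26}. Our sum $T$ is the `iterated integral on a $g$-loop' of Definition 1.6 and Equation 1.9 there, for $g(t)=1-t$. It appears in that paper as a correction term at the crossings of a path. Hirose and Sato also note that its untwisted version is a free homotopy invariant, and in their Proposition 3.1 they evaluate that version on loops around $0$, $1$ and $\infty$. Integrals on free loops go back to Chen \cite{Chen}. The division of words into alternating blocks is Charlton's \cite{Ch15,Ch21}, and our deformation is the one behind Drinfeld's hexagon relation \cite{Drinfeld}. What we add is the observation that, for a suitable word and path, the real part of $T$ is already the cyclic insertion sum, up to an explicit factor.

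\section{Iterated Integrals}

Paths are piecewise smooth and lie in $\C\setminus\{0,1\}$. We write $\alpha\beta$ for $\alpha$ followed by $\beta$, and $\alpha^{-1}$ for $\alpha$ run backwards. The image of $\alpha$ under $t\mapsto1-t$ is written $\alpha^*$. For a path $\gamma$ parametrised by $[0,1]$ and a word $u_1\cdots u_r$ in the letters $0$ and $1$, put
\[
I_\gamma(u_1\cdots u_r)\coloneqq\int_{0<s_1<\cdots<s_r<1}\frac{d\gamma(s_1)}{\gamma(s_1)-u_1}\cdots\frac{d\gamma(s_r)}{\gamma(s_r)-u_r}\,.
\]
The empty word has integral $1$. Three standard properties will be used, see \cite{Chen}.
\begin{itemize}
\item \emph{Homotopy invariance.} $I_\gamma$ depends only on the homotopy class of $\gamma$ with fixed endpoints. In particular, a non-empty word integrates to $0$ along a contractible loop.
\item \emph{Composition.} $I_{\alpha\beta}(u_1\cdots u_r)=\sum_{k=0}^{r}I_\alpha(u_1\cdots u_k)\,I_\beta(u_{k+1}\cdots u_r)$.
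\item \emph{Reflection.} $I_\alpha(u_1\cdots u_r)=I_{\alpha^*}\big((1-u_1)\cdots(1-u_r)\big)$, by the substitution $t\mapsto1-t$.
\end{itemize}

For $0<\eps<\frac12$, let $\delta$ be the straight path from $\eps$ to $1-\eps$. Let $\lambda$ be the circle $t=\eps e^{i\theta}$, $0\leq\theta\leq2\pi$. Kontsevich's formula, Section 9 of \cite{Zagier}, reads
\begin{equation}\label{eqn:kont}
\lim_{\eps\to0}I_\delta(10^{k_1-1}\cdots10^{k_d-1})=(-1)^d\zeta(k_1,\ldots,k_d)\,.
\end{equation}
We call $10^{k_1-1}\cdots10^{k_d-1}$ the \emph{word of} this MZV.

Two estimates are immediate from the definition. On $\delta$, both $dt/t$ and $dt/(t-1)$ are real and have total mass less than $|\log\eps|$. Hence
\begin{equation}\label{eqn:delta}
I_\delta(u_1\cdots u_r)\in\mathbb{R}\,,\qquad|I_\delta(u_1\cdots u_r)|\leq|\log\eps|^r\,.
\end{equation}
On $\lambda$ we have $dt/t=i\,d\theta$ and $|dt/(t-1)|\leq2\eps\,d\theta$. Hence
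\begin{equation}\label{eqn:lambda}
I_\lambda(0^k)=\frac{(2\pi i)^k}{k!}\,,\qquad I_\lambda(u)=O(\eps)\quad\text{if the word $u$ contains a $1$.}
\end{equation}

\section{Symmetric Insertion}

\begin{Prop}\label{prop:main}
Let $a_0,\ldots,a_{2n}\geq0$ be integers. Then \eqref{eqn:cyc} holds, and
\[
\sum_{\sigma\in S_{2n+1}}Z(a_{\sigma(0)},\ldots,a_{\sigma(2n)})=(2n)!\,\frac{\pi^{\wt}}{(\wt+1)!}\in\pi^{\wt}\Q\,.
\]
\end{Prop}

\noindent\textbf{Strategy of Proof.}
The words of all the cyclic shifts sit inside one periodic sequence. We add up the integrals of all stretches of length $\wt+2$ in this sequence, along the path $\lambda\delta$. Moving the path out to infinity gives the right side of \eqref{eqn:cyc}, and letting $\eps\to0$ gives the left side.
\medskip

Put $L\coloneqq\sum_{k=0}^{2n}(2a_k+2)=\wt+2$. For $k\in\ZZ$ define the block
\[
B_k\coloneqq\begin{cases}(01)^{a_k+1}&\text{for $k$ even,}\\(10)^{a_k+1}&\text{for $k$ odd.}\end{cases}
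\]
Let $(c_j)_{j\in\ZZ}$ be the sequence of letters in $\cdots B_{-1}B_0B_1\cdots$, with $B_0$ starting at $c_1$. Because $2n+1$ is odd, $B_{k+2n+1}$ is $B_k$ with $0$ and $1$ exchanged. Therefore
\begin{equation}\label{eqn:anti}
c_{j+L}=1-c_j\,,
\end{equation}
and the sequence has period $2L$.

For example, when $(a_0,a_1,a_2)=(0,1,0)$ we have $L=8$, and one period is
\[
01\mid1010\mid01\mid10\mid0101\mid10\,.
\]
Read cyclically, it contains $00$ three times. The six letters after these occurrences are $110100$, $110010$ and $101100$, which are the words of $\zeta(1,2,3)$, $\zeta(1,3,2)$ and $\zeta(2,1,3)$.

\begin{Lem}\label{lem:word}
The sequence never contains $000$. As $j$ runs over the classes modulo $2L$ with $c_{j+1}=c_{j+2}=0$, the word $c_{j+3}\cdots c_{j+L}$ runs over the words of the $2n+1$ terms on the left of \eqref{eqn:cyc}.
\end{Lem}

\begin{proof}
Equal neighbours occur only where two blocks meet, and every block has at least two letters. This excludes $000$. We have $c_{j+1}=c_{j+2}=0$ exactly when $c_{j+2}$ is the first letter of a block $B_k$ with $k$ even. In that case, since $(01)^{a+1}=0(10)^a1$,
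\[
c_{j+2}\cdots c_{j+L+1}=B_k\cdots B_{k+2n}=0\;(10)^{a_k}\,1\,(10)^{a_{k+1}}\,100\,\cdots\,100\,(10)^{a_{k+2n}}\;1\,.
\]
Between the outer letters stands the word of $Z(a_k,\ldots,a_{k+2n})$. One period contributes $k=0,2,\ldots,4n$, and these represent each class modulo $2n+1$ once.
\end{proof}

\begin{Def}
For a path $\gamma$ from a point $p$ to the point $1-p$, put
\[
T(\gamma)\coloneqq\sum_{j\bmod2L}I_\gamma(c_{j+1}\cdots c_{j+L})\,.
\]
\end{Def}

The ends of the path can be moved freely, provided they stay opposite each other.

\begin{Lem}\label{lem:slide}
If $\alpha$ is any path starting at $p$, then $T(\gamma)=T(\alpha^{-1}\gamma\,\alpha^*)$.
\end{Lem}

\begin{proof}
Put $\beta=\alpha^{-1}\gamma$, so that $\gamma$ is homotopic to $\alpha\beta$. By composition, and then by reflection and \eqref{eqn:anti},
\begin{align*}
T(\alpha\beta)&=\sum_{k=0}^{L}\,\sum_{j\bmod2L}I_\alpha(c_{j+1}\cdots c_{j+k})\,I_\beta(c_{j+k+1}\cdots c_{j+L})\\
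&=\sum_{k=0}^{L}\,\sum_{j\bmod2L}I_\beta(c_{j+k+1}\cdots c_{j+L})\,I_{\alpha^*}(c_{j+L+1}\cdots c_{j+L+k})\,.
\end{align*}
After replacing $j$ by $j-k$, this is the composition formula for $T(\beta\alpha^*)$.
\end{proof}

\begin{Lem}\label{lem:values}
We have $T(\delta)=0$ and $T(\lambda\delta)=2(\pi i)^L/(L-1)!$.
\end{Lem}

\begin{proof}
If $\alpha$ is the segment from $\eps$ to $\frac12$, then $\alpha^{-1}\delta\alpha^*$ is a loop in the interval $(0,1)$. It is contractible, so $T(\delta)=0$ by Lemma~\ref{lem:slide}.

Now take $R>1$. Let $\alpha$ follow the upper half of $\lambda$ from $\eps$ to $-\eps$, and then the real axis to $\frac12-R$. In $\alpha^{-1}\lambda\delta\alpha^*$ the upper half of $\lambda$ cancels, leaving the solid path on the right below.
\begin{center}
\begin{tikzpicture}[scale=0.8,>=stealth]
\fill (0,0) circle (1.3pt) (2,0) circle (1.3pt);
\node at (0,-0.65) {$0$}; \node at (2,-0.65) {$1$};
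\draw[->] (0.3,0) arc (0:100:0.3); \draw (0,0) circle (0.3);
\draw[->] (0.3,0)--(1.7,0);
\node at (0,0.6) {$\lambda$}; \node at (1,0.3) {$\delta$};
\begin{scope}[xshift=6cm]
\fill (0,0) circle (1.3pt) (2,0) circle (1.3pt);
\node at (0,0.35) {$0$}; \node at (2,0.35) {$1$};
\draw[->] (-1,0)--(-0.3,0) arc (180:360:0.3)--(1.7,0) arc (180:360:0.3)--(3,0);
\draw[dashed,->] (-1,0) arc (180:360:2);
\node at (-1.2,0.35) {$\frac12-R$}; \node at (3.2,0.35) {$\frac12+R$};
\end{scope}
\end{tikzpicture}
\end{center}
This path lies in $\{\operatorname{Im}t\leq0\}\setminus\{0,1\}$, which is simply connected. So it is homotopic to the semicircle $t=\frac12+Re^{i\theta}$, $\pi\leq\theta\leq2\pi$. By Lemma~\ref{lem:slide}, $T(\lambda\delta)$ equals the value of $T$ on this semicircle, for every $R>1$. On the semicircle, both $dt/t$ and $dt/(t-1)$ are $(i+O(1/R))\,d\theta$. As $R\to\infty$, each of the $2L$ terms of $T$ therefore tends to $(\pi i)^L/L!$.
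\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By composition,
\[
T(\lambda\delta)=\sum_{k=0}^{L}\,\sum_{j\bmod2L}I_\lambda(c_{j+1}\cdots c_{j+k})\,I_\delta(c_{j+k+1}\cdots c_{j+L})\,.
\]
Let $\eps\to0$. By \eqref{eqn:delta} and \eqref{eqn:lambda}, a term is $O(\eps|\log\eps|^L)$ unless $c_{j+1}\cdots c_{j+k}=0^k$. By Lemma~\ref{lem:word} this requires $k\leq2$. The terms with $k=0$ add up to $T(\delta)=0$. The remaining terms with $k=1$ are $2\pi i$ times real numbers. Taking real parts leaves only $k=2$:
\[
\operatorname{Re}T(\lambda\delta)=-2\pi^2\sum_{\substack{j\bmod2L\\c_{j+1}=c_{j+2}=0}}I_\delta(c_{j+3}\cdots c_{j+L})+o(1)\,.
\]
Use Lemma~\ref{lem:values} on the left, and Lemma~\ref{lem:word} with \eqref{eqn:kont} on the right. Since $L=\wt+2$ is even and each MZV has depth $\wt/2$, the limit is
\[
-2\pi^2(-1)^{\wt/2}\frac{\pi^{\wt}}{(\wt+1)!}=-2\pi^2(-1)^{\wt/2}\sum_{k=0}^{2n}Z(a_k,\ldots,a_{k+2n})\,.
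\]
This is \eqref{eqn:cyc}. Finally, the permutations fall into $(2n)!$ classes under cyclic shift, and by \eqref{eqn:cyc} each class contributes $\pi^{\wt}/(\wt+1)!$.
\end{proof}

\begin{Cor}
The evaluation \eqref{eqn:BBB} holds for all $m,n\geq0$. In particular, the MZV in it is a rational multiple of $\pi^{4n+2m(2n+1)}$.
\end{Cor}

\begin{proof}
When every $a_k$ equals $m$, the $2n+1$ terms of \eqref{eqn:cyc} coincide.
\end{proof}

\begin{Rem}
The arguments of \cite{Ch15} and \cite{HS22} also work for motivic MZVs. Nothing above depends on this, but our argument lifts too if one quotes the associator relations. Let $\Phi(e_0,e_1)=\sum_u I^\mot(0;u;1)\,e_{u_1}\cdots e_{u_r}$ be the generating series of the motivic iterated integrals of \cite{Brown}. Put $e_\infty=-e_0-e_1$, and adjoin $\mu$ with $\mu^2=-24\zeta^\mot(2)$. Drinfeld's relations \cite{Drinfeld}, which are known to be motivic (see Section 2 of \cite{Furusho}), include
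\[
\Phi(e_0,e_1)\Phi(e_1,e_0)=1\,,\qquad
e^{\mu e_0/2}\Phi(e_0,e_1)e^{\mu e_1/2}\Phi(e_1,e_\infty)e^{\mu e_\infty/2}\Phi(e_\infty,e_0)=1\,.
\]
For a series $F$, let $T(F)$ be the sum over $j\bmod2L$ of the coefficients of $e_{c_{j+1}}\cdots e_{c_{j+L}}$, and let $F^*(e_0,e_1)=F(e_1,e_0)$. The computation in Lemma~\ref{lem:slide} shows $T(FG)=T(GF^*)$. The first relation then gives $T(\Phi)=T(\Phi^{1/2}\Phi^{-1/2})=0$. With $A=\Phi(e_\infty,e_0)$, the second gives
\[
T(e^{\mu e_0}\Phi)=T(e^{\mu e_0/2}\Phi e^{\mu e_1/2})=T(A^{-1}e^{\mu(e_0+e_1)/2}A^*)=T(e^{\mu(e_0+e_1)/2})=\frac{2(\mu/2)^L}{(L-1)!}\,.
\]
Take the part even in $\mu$, apply Lemma~\ref{lem:word}, and cancel $\zeta^\mot(2)$, which is not a zero divisor. The result is \eqref{eqn:cyc} for motivic MZVs, with $6\zeta^\mot(2)$ in place of $\pi^2$.
\end{Rem}

\end{document}
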